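\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[Shimada's extremal lattice of rank $64$]{Shimada's extremal lattice of rank $64$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

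\begin{abstract}
We construct Shimada's extremal lattice of rank $64$ from the Paley matrix of order $32$,
and determine its minimal norm and its full automorphism group by hand.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{lattice} we mean a finitely generated free $\Z$-module $L$
carrying a positive-definite $\Z$-valued symmetric bilinear form $\intf{\;,\;}$.
The \emph{norm} of $v\in L$ is $\intf{v,v}$.
We write $\min(L)$ for the least norm of a non-zero vector,
and $\OG(L)$ for the finite group of isometries of $L$.
A lattice is \emph{even} if all its norms are even,
and \emph{unimodular} if its determinant is $1$.
An even unimodular lattice of rank $n$ obeys the bound
$$
\min(L)\le 2+2\lfloor n/24\rfloor,
$$
and is called \emph{extremal} when it attains this bound (see~\cite[Chapter 7]{CS99}).
In rank $64$, this means $\min(L)=6$.
Such lattices were constructed by Quebbemann~\cite{Que},
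and his method is now known to give hundreds of isomorphism classes~\cite{Shi22}.
Using a code over $\Z/35\Z$, Shimada found an example $L_{\QQQ}$ of a different kind,
and thereby proved the following:

\begin{theorem}[Shimada~\cite{Shi}]\label{thm:main}
There is an extremal lattice $L$ of rank $64$ with $|\OG(L)|=119040$
such that $\OG(L)$ has a subgroup $\Gamma$ of index $2$ admitting an exact sequence
\begin{equation}\label{eq:exact}
0\;\to\;(\Z/2\Z)^2\;\to\;\Gamma\;\to\;\PSL_2(31)\;\to\;1.
\end{equation}
\end{theorem}

The proof in~\cite{Shi}, which is the only one we know of, is computational.
The equality $\min(L_{\QQQ})=6$ comes from a search that ran for about $75$ days on eight processors;
a confirmation by Harada, reported there, took about $27$ days.
The group comes from a further search through the list of all $2611200$ minimal vectors.

We give a proof of Theorem~\ref{thm:main} that needs no machine.
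Let $W$ be the Paley conference matrix of order $32$.
Our lattice is
$$
L=\Bigl\{\,(X,Y)\in\Z^{32}\oplus\Z^{32}\;\Bigm|\;
\tfrac18(W+3)X\text{ and }\tfrac18(W+5)Y\text{ are integral and congruent mod }2\,\Bigr\},
$$
with $1/16$ times the standard inner product.
It is glued from two copies of an odd unimodular lattice $M$ of rank $32$,
and one lemma on the minimal vectors of $M$ (Lemma~\ref{lem:short}) does most of the work.
This lemma shows that $\min(L)=6$,
and it reduces the centralizer of the involution $t\colon (X,Y)\mapsto(X,-Y)$
to the automorphism group of the Hadamard matrix $1+W$.
It then remains to show that $t$ is central in $\OG(L)/\{\pm1\}$.

All numerical data of the proof are in Tables~\ref{table:B} and~\ref{table:x}.
The proof that $L$ is extremal and has a group of automorphisms of order $119040$ is elementary.
To exclude further automorphisms, we use, besides textbook facts on $\PSL_2(31)$,
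two general theorems from the 1960s:
Kantor's theorem on Paley matrices and Glauberman's $Z^*$-theorem.
Both are stated below, and neither depends on a computer
or on the classification of finite simple groups.

Several ingredients come from earlier work.
The idea of producing unimodular lattices by letting $W$ act as $\sqrt{-31}$ is due to Chapman~\cite{Cha}.
The lattice $M$ is one of the five odd unimodular lattices of rank $32$ and minimal norm $4$
classified by Conway and Sloane~\cite{CS98}, although we do not use the classification.
In rank $48$, Nebe~\cite{Neb} studied extremal lattices through the two rescaled unimodular lattices
fixed by an involution and by its negative.
The same paper determines the automorphism groups of several extremal lattices
by means of the classification of finite simple groups.

\medskip
Section~\ref{sec:pre} collects terminology and facts on finite groups.
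Section~\ref{sec:Paley} treats the Paley matrix and proves the key lemma.
In Section~\ref{sec:64}, we define $L$ and $\Gamma$ and prove that $L$ is extremal.
In Section~\ref{sec:aut}, we determine $\OG(L)$.
Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:main},
identifies $L$ with $L_{\QQQ}$ and relates it to a ternary code.

\medskip
{\bf Conventions.}
Matrices act on column vectors from the left.
A number also denotes the corresponding scalar matrix.

\section{Preliminaries}\label{sec:pre}

\subsection{Shapes and roots}
We put $\Omega:=\F_{31}\cup\{\infty\}$.
Let $\Lambda:=\Z^{\Omega}$, with standard basis $e_i$ $(i\in\Omega)$
and standard inner product $x\cdot y$, and let $V:=\Lambda\otimes\Q$.
A congruence between vectors of $\Lambda$ is meant coordinatewise.
A vector has \emph{shape} $(2^a1^b)$ if $a$ of its coordinates are $\pm2$,
$b$ of them are $\pm1$, and the others are $0$.
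A \emph{root} is a vector of shape $(1^2)$.
The roots form the irreducible root system $D_{32}$.

\subsection{Finite groups}\label{subsec:groups}
We put $\Sigma:=\SL_2(31)$.
This group is perfect of order $29760$, and its only involution is $-1$.
The quotient $\PSL_2(31)=\Sigma/\{\pm1\}$ is simple and acts doubly transitively on $\Omega$.
By a theorem of Galois, every proper subgroup of $\PSL_2(31)$ has index at least $32$.
For these facts, see~\cite[Kapitel II]{Hup}.

\begin{theorem}[Glauberman~\cite{Gla}]\label{thm:Zstar}
Let $z$ be an involution in a finite group $G$.
If $z$ commutes with none of its conjugates other than itself,
then $z$ is central modulo the largest normal subgroup of $G$ of odd order.
\end{theorem}

\section{The Paley matrix}\label{sec:Paley}

\subsection{Definition}
Let $\chi$ be the quadratic character of $\F_{31}$, with $\chi(0)=0$.
Note that $\chi(-1)=-1$ and that $3$ is a primitive root.
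The set of squares in $\F_{31}$ is
$$
B:=\{0,1,2,4,5,7,8,9,10,14,16,18,19,20,25,28\}.
$$

\begin{definition}
The \emph{Paley conference matrix} $W$ is given by
$$
We_\infty=\sum_{\nu\in\F_{31}}e_\nu,\qquad
We_\mu=-e_\infty+\sum_{\nu\in\F_{31}}\chi(\nu-\mu)\,e_\nu\quad(\mu\in\F_{31}).
$$
The \emph{Paley Hadamard matrix} is $H:=1+W$.
\end{definition}

We have Paley's identities~\cite{Pal}
$$
W^T=-W,\qquad W^2=-31,\qquad H^TH=32.
$$
We will often use that all entries of $a\pm W$ are odd when $a$ is an odd integer.
Let $h_i:=He_i$ be the columns of $H$.
All coordinates of $h_\infty$ are $1$.
For $\mu\in\F_{31}$, the coordinates of $h_\mu$ are $1$ on $B+\mu$ and $-1$ elsewhere.

\subsection{Automorphisms of the Paley matrix}\label{subsec:autPaley}
To each non-zero $p\in\F_{31}^2$ we attach a vector $[p]\in\Lambda$ by the rules
$$
[(\nu,1)]=e_\nu,\qquad [(-1,0)]=e_\infty,\qquad [\lambda p]=\chi(\lambda)[p].
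$$
Then $[p]\cdot W[q]=\chi(\det(p,q))$.
The group of $k\in\GL_2(31)$ with $\det k=\pm1$ acts faithfully on $\Lambda$ by $k[p]:=[kp]$.
Each $k$ acts as a signed permutation matrix
lying over the linear fractional transformation of $\Omega$ given by $k$,
the matrix $-1$ acts as $-1$, and $kW=(\det k)\,Wk$.
In particular, $\Sigma$ commutes with $W$.
On the other hand, the element
$$
c:=\left[\begin{array}{cc}0&1\\1&0\end{array}\right],
$$
which lies over $\nu\mapsto1/\nu$, satisfies $c^2=1$ and $cW=-Wc$.

\begin{lemma}\label{lem:commutant}
Every endomorphism of $V$ that commutes with $\Sigma$ is of the form $a+bW$ with $a,b\in\Q$.
\end{lemma}

\begin{proof}
By double transitivity, such a matrix is determined by one diagonal entry and one off-diagonal entry.
\end{proof}

The Paley Hadamard matrix $H_q$ of order $q+1$ is defined in the same way
for every prime $q\equiv3\bmod4$.

\begin{theorem}[Kantor~\cite{Kan}; see also {\cite[Section 9.8]{Jon}}]\label{thm:Kantor}
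For a prime $q\equiv3\bmod 4$ with $q>11$,
the group of pairs $(g,g')$ of signed permutation matrices with $gH_q=H_qg'$,
taken modulo $\pm(1,1)$, is isomorphic to $\PSL_2(q)$.
\end{theorem}

For $q=31$, these pairs are therefore exactly the $(h,h)$ with $h\in\Sigma$.

\subsection{Short vectors}

\begin{lemma}\label{lem:B}
Let $S$ be a subset of $B$ such that $|S\cap(B+\mu)|$ is even for all $\mu\in\F_{31}$.
Then $S=\emptyset$ or $S=B$.
\end{lemma}

\begin{table}[ht]
$$
\begin{array}{c|l}
\mu & B\cap(B+\mu)\\ \hline
11 & 0,\ 5,\ 8,\ 16,\ 18,\ 19,\ 20,\ 25\\
17 & 0,\ 2,\ 4,\ 5,\ 14,\ 18,\ 19,\ 25\\
20 & 5,\ 7,\ 8,\ 9,\ 14,\ 20,\ 25,\ 28\\
28 & 1,\ 2,\ 4,\ 5,\ 7,\ 16,\ 25,\ 28
\end{array}
$$
\caption{Four translates of $B$}\label{table:B}
\end{table}

\begin{proof}
The elements that lie in an odd number of the four sets in Table~\ref{table:B} are $1$ and $9$.
Hence $|S\cap\{1,9\}|$ is even.
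The hypothesis on $S$ is invariant under multiplication by non-zero squares,
so $|S\cap\{9^j,9^{j+1}\}|$ is even for every $j$.
Thus $S$ contains either all of the $15$ non-zero squares or none of them.
Since $|S|=|S\cap B|$ is even, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:short}
Let $x\in\Lambda$ be a non-zero vector such that $x\cdot x\le8$ and $w:=H^Tx/4$ belongs to $\Lambda$.
Then $x\cdot x=8$, and $w$ has shape $(1^{16})$ or $(2^11^{12})$.
\end{lemma}

\begin{proof}
We have $w_i=h_i\cdot x/4$ and $w\cdot w=2\,x\cdot x$.
Since $W$ is skew-symmetric, we have $x\cdot x=4\,w\cdot x$, so $x\cdot x$ is $4$ or $8$.

Suppose first that $x$ has shape $(1^n)$ with $n\in\{4,8\}$, and let $S$ be its support.
Then $|w_i|\le n/4$, with equality only if $x$ agrees on $S$ with $h_i$ or with $-h_i$.
We claim that equality holds for at most one $i$.
If not, we may assume by the action of $\Sigma$ that it holds for $i=\infty$ and $i=0$.
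Then $h_0$ is constant on $S$, that is, $S\subset B$ or $S\subset\Omega\setminus B$.
The element $\nu\mapsto-1/\nu$ of $\PSL_2(31)$ interchanges $B$ and $\Omega\setminus B$,
so we may assume $S\subset B$.
For every $\mu\in\F_{31}$, we have
$$
|S\cap(B+\mu)|\;\equiv\;\tfrac12(h_\infty+h_\mu)\cdot x\;=\;2(w_\infty+w_\mu)\;\equiv\;0\mod 2.
$$
This contradicts Lemma~\ref{lem:B}, and the claim is proved.
For $n=4$, the claim gives $w\cdot w\le1$, whereas $w\cdot w=8$.
So the shape $(1^4)$ does not occur.
For $n=8$, the claim and $w\cdot w=16$ show that $w$ has one of the two stated shapes.

The remaining shapes of $x$ are $(2^1)$, $(2^2)$ and $(2^11^4)$.
The first does not occur, because it gives $w_i=\pm1/2$.
In the second case, $x=2u$ for a root $u$.
For every root $u$, the vector $H^Tu/2$ has coordinates $0,\pm1$, and hence has shape $(1^{16})$.
In the third case, subtracting twice a suitable root from $x$
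gives a vector of shape $(1^4)$ that still satisfies the hypothesis,
and this has been excluded.
\end{proof}

\section{An extremal lattice $L$ of rank $64$}\label{sec:64}

We put
$$
\varphi:=\frac{W+3}{8},\qquad \psi:=\frac{W+5}{8},\qquad m(X):=\frac{X\cdot X}{8}\quad(X\in V).
$$
Paley's identities and $cW=-Wc$ give
\begin{gather}
(3-W)\varphi=5,\qquad (5-W)\psi=7,\label{eq:inverse}\\
\varphi^T\varphi=5/8,\qquad \psi^T\psi=7/8,\label{eq:similar}\\
\psi c=c(1-\varphi),\qquad \varphi c=c(1-\psi).\label{eq:c}
\end{gather}
We equip the modules
$$
M:=\{X\in\Lambda\mid\varphi X\in\Lambda\},\qquad M':=\{Y\in\Lambda\mid\psi Y\in\Lambda\}
$$
with the form $\intf{X,X'}_M:=X\cdot X'/8$, whose norm is $m$.
By~\eqref{eq:c}, we have $M'=cM$.

\begin{lemma}\label{lem:M}
\begin{enumerate}[\rm(i)]
\item $M$ and $M'$ are unimodular lattices.
The maps $\varphi$ and $\psi$ induce isomorphisms $M/2M\to\Lambda/2\Lambda$ and $M'/2M'\to\Lambda/2\Lambda$.
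\item If $X$ belongs to $M$ or $M'$, then every coordinate of $X$ is congruent to $m(X)$ modulo $2$.
\item Every non-zero vector $X$ of $M$ or $M'$ satisfies $m(X)\ge4$.
If $X\in M$ and $m(X)=4$, then $H^TX/8$ has shape $(1^{16})$ or $(2^11^{12})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $X,X'\in M$, both $5\intf{X,X'}_M=\varphi X\cdot\varphi X'$ and $8\intf{X,X'}_M$ are integers,
so the form is $\Z$-valued.
By~\eqref{eq:inverse}, we have $(3-W)\Lambda+8\Lambda\subset M$,
and equality holds because $X=16X-3(3-W)\varphi X$.
Since $(3-W)^T(3-W)=40$, the group $\Lambda/(3-W)\Lambda$ has order $40^{16}$ and is killed by $40$.
Hence $\Lambda/M$ has order $8^{16}$, and $M$ is unimodular. So is $M'=cM$.
The two induced maps are surjective by~\eqref{eq:inverse}, and therefore bijective.

(ii) It is enough to treat $X\in M$.
Every coordinate of $5X=(3-W)\varphi X$ is congruent modulo $2$ to the sum of the coordinates of $\varphi X$,
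and hence to $\varphi X\cdot\varphi X=5\,m(X)$.

(iii) Let $X\in M$ satisfy $0<m(X)\le4$.
If $m(X)$ were odd, then (ii) would give $X\cdot X\ge32$, contrary to $m(X)\le3$.
So $m(X)$ is even, and $X=2x$ with $x\in\Lambda$ and $x\cdot x\le8$.
As $H^Tx/4=x-\varphi X$ lies in $\Lambda$, Lemma~\ref{lem:short} applies.
\end{proof}

\begin{definition}
We put
$$
L:=\{(X,Y)\in M\oplus M'\mid\varphi X\equiv\psi Y\bmod2\},
$$
with the form $\intf{(X,Y),(X',Y')}:=(X\cdot X'+Y\cdot Y')/16$.
\end{definition}

The norm of $(X,Y)\in L$ is $(m(X)+m(Y))/2$.
By Lemma~\ref{lem:M}(i), the module $L$ projects onto $M$ and onto $M'$, and we have
\begin{equation}\label{eq:axes}
(X,0)\in L\iff X\in2M,\qquad (0,Y)\in L\iff Y\in2M'.
\end{equation}
For a root $u$, the vectors $\varphi Hu=(W-7)u/2$ and $\psi(4u)=(W+5)u/2$ are integral and differ by $6u$.
Therefore
\begin{equation}\label{eq:six}
(Hu,4u)\in L,\qquad m(Hu)=8,\qquad m(4u)=4.
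\end{equation}

\begin{proposition}\label{prop:extremal}
The module $L$ is an even unimodular lattice with $\min(L)=6$.
\end{proposition}

\begin{proof}
For $(X,Y)\in L$, we have $\varphi X\cdot\varphi X\equiv\psi Y\cdot\psi Y\bmod4$.
By~\eqref{eq:similar}, this says that $5\,m(X)\equiv7\,m(Y)\bmod 4$, that is,
\begin{equation}\label{eq:even}
m(X)+m(Y)\equiv0\mod4.
\end{equation}
Hence $L$ is an even lattice.
It has index $2^{32}$ in $M\oplus M'$,
whose determinant with respect to the form of $L$ is $2^{-64}$.
Hence $L$ is unimodular.

The vectors~\eqref{eq:six} have norm $6$.
Suppose that a non-zero $(X,Y)\in L$ has norm at most $4$, so that $m(X)+m(Y)\le8$.
By~\eqref{eq:axes} and Lemma~\ref{lem:M}(iii), neither $X$ nor $Y$ is zero, and $m(X)=m(Y)=4$.
By Lemma~\ref{lem:M}(ii), we can write $X=2x$ and $Y=2y$ with $x,y\in\Lambda$.
We put $w:=H^Tx/4=(1-W)x/4$.
There is a vector $z\in\Lambda$ with $\psi Y=\varphi X+2z$.
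Multiplying this equation by $(5-W)/2$, we obtain
$$
7y\;=\;\tfrac14(23+W)x+(5-W)z\;=\;6x-w+(5-W)z.
$$
All coordinates of $(5-W)z$ have the same parity,
and $w$ has $12$ or $16$ odd coordinates by Lemma~\ref{lem:M}(iii).
So $y$ has $12$, $16$ or $20$ odd coordinates.
This contradicts $y\cdot y=8$.
\end{proof}

We define isometries of $V\oplus V$ by
$$
h(X,Y):=(hX,hY)\;\;(h\in\Sigma),\qquad t(X,Y):=(X,-Y),\qquad s(X,Y):=(cY,cX).
$$
It is clear that $\Sigma$ and $t$ preserve $L$.
If $(X,Y)\in L$, then $X\equiv Y\bmod2$ by~\eqref{eq:even} and Lemma~\ref{lem:M}(ii).
Hence~\eqref{eq:c} gives
$$
\varphi cY=c(Y-\psi Y)\equiv c(X-\varphi X)=\psi cX\mod2,
$$
so $s$ also preserves $L$.
We put
$$
\Gamma:=\langle t\rangle\times\Sigma,\qquad N:=\Gamma\cup\Gamma s.
$$
The projection $\Gamma\to\PSL_2(31)$ has kernel $\{\pm1,\pm t\}\cong(\Z/2\Z)^2$,
which gives the exact sequence~\eqref{eq:exact}.
We have $s^2=1$, $sts=-t$ and $shs=chc\in\Sigma$ for $h\in\Sigma$.
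Hence $N$ is a subgroup of $\OG(L)$ that contains $\Gamma$ with index $2$, and
$$
|N|=4\cdot29760=119040.
$$
For Theorem~\ref{thm:main}, it remains to prove that $\OG(L)=N$.

\section{The automorphism group of $L$}\label{sec:aut}

We will apply Theorem~\ref{thm:Zstar} to the image of $t$ in $\OG(L)/\{\pm1\}$.

\subsection{The centralizer of $t$}
The next lemma is proved by a standard argument on frames (compare~\cite[Section 3.1]{Neb}).

\begin{lemma}\label{lem:monomial}
Every automorphism of $M$ or $M'$ is a signed permutation matrix.
\end{lemma}

\begin{proof}
Since $M'=cM$, it is enough to treat $g\in\OG(M)$.
The vectors $Z_i:=8e_i\in M$ have $m(Z_i)=8$.
By Lemma~\ref{lem:M}(ii), they satisfy $\intf{Z_i,X}_M\equiv m(X)\bmod2$ for all $X\in M$.
The vector $Z:=gZ_j$ has the same two properties.
As $M$ is unimodular, both $(Z+Z_i)/2$ and $(Z-Z_i)/2$ belong to $M$.
Their norms are $4\pm\intf{Z,Z_i}_M/2$.
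By Lemma~\ref{lem:M}(iii), either $Z=\pm Z_i$ or $Z$ is orthogonal to $Z_i$.
The latter cannot hold for all $i$.
\end{proof}

\begin{proposition}\label{prop:centralizer}
The centralizer of $t$ in $\OG(L)$ is $\Gamma$.
Consequently, $N$ is the set of all $\gamma\in\OG(L)$ with $\gamma t\gamma^{-1}=\pm t$.
\end{proposition}

\begin{proof}
An element $\gamma$ of the centralizer has the form $(X,Y)\mapsto(gX,g'Y)$
with $g\in\OG(M)$ and $g'\in\OG(M')$.
By Lemma~\ref{lem:monomial}, both $g$ and $g'$ are signed permutation matrices.

Let $u$ be a root, so that $u':=g'u$ is a root.
We claim that $gHu=\pm Hu'$.
By~\eqref{eq:six}, both $(gHu,4u')$ and $(Hu',4u')$ belong to $L$.
By~\eqref{eq:axes}, the vectors
$$
X_\pm:=(Hu'\pm gHu)/2
$$
belong to $M$.
They are orthogonal, and $m(X_+)+m(X_-)=8$.
If neither is zero, then $m(X_+)=4$, and $w:=H^TX_+/8$ satisfies
$$
w\cdot u'=\intf{X_+,Hu'}_M=\intf{X_+,X_++X_-}_M=4.
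$$
But the shapes in Lemma~\ref{lem:M}(iii) give $w\cdot u'\le3$.
This proves the claim.

Thus the orthogonal transformation $(Hg')^{-1}gH$ maps every root $u$ to $\pm u$.
The sign is the same for two roots that are not orthogonal,
and hence for all roots, because $D_{32}$ is irreducible.
Replacing $\gamma$ by $\gamma t$ if necessary, we get $gH=Hg'$.
Then $\gamma\in\Sigma$ by Theorem~\ref{thm:Kantor}.
The second assertion follows from $sts=-t$.
\end{proof}

\subsection{The conjugates of $t$}

\begin{lemma}\label{lem:s}
The involutions $s$ and $t$ are not conjugate in $\OG(L)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:axes} and Lemma~\ref{lem:M}(iii),
a non-zero vector of $L$ fixed by $t$ has norm at least $8$.
We exhibit a vector of norm $6$ fixed by $s$.

Let $K_j:=3^j\{1,2,4,8,16\}$, $j\in\Z/6\Z$, be the cosets of $\langle2\rangle$ in $\F_{31}^\times$.
We put
$$
x:=e_\infty+e_0-\sum_{\mu\in T}e_\mu,\qquad
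T:=K_2\cup K_3=\{5,9,10,18,20\}\cup\{15,23,27,29,30\}.
$$
For $\nu\in\F_{31}$, we have $(Wx)_\nu=1+\chi(\nu)-\sum_{\mu\in T}\chi(\nu-\mu)$.
Since $\chi(2)=1$, this is constant on each $K_j$,
and evaluating it at one element of each coset gives Table~\ref{table:x}.

\begin{table}[ht]
$$
\begin{array}{c|rrrrrrrr}
 & \infty & 0 & K_0 & K_1 & K_2 & K_3 & K_4 & K_5\\ \hline
x & 1 & 1 & 0 & 0 & -1 & -1 & 0 & 0\\
Wx & 9 & 1 & 4 & -4 & 3 & -1 & 0 & 4\\
\varphi(2x) & 3 & 1 & 1 & -1 & 0 & -1 & 0 & 1
\end{array}
$$
\caption{The vector $x$}\label{table:x}
\end{table}

So $X:=2x$ belongs to $M$, and $m(X)=6$.
The even coordinates of $\varphi X$ are those in $K_2\cup K_4$,
and this set is stable under $\nu\mapsto1/\nu$.
Hence $\psi cX=c(X-\varphi X)\equiv\varphi X\bmod2$.
Therefore $(X,cX)$ belongs to $L$. It has norm $6$ and is fixed by $s$.
\end{proof}

\begin{proposition}\label{prop:isolated}
The only elements of $N$ that are conjugate to $t$ in $\OG(L)$ are $\pm t$.
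\end{proposition}

\begin{proof}
The involutions of $\Gamma=\langle t\rangle\times\Sigma$ are $\pm t$ and the central element $-1$.
By Lemma~\ref{lem:s}, it suffices to show that every involution in $\Gamma s$ is conjugate to $s$.
An element of $\Gamma s$ has the form
$$
(X,Y)\mapsto(kY,\varepsilon kX),\qquad k\in\GL_2(31),\quad \det k=-1,\quad\varepsilon=\pm1,
$$
and it is an involution only if $k^2=\varepsilon$.
The matrix $k$ is not scalar, since $-1$ is not a square.
So the relation $k^2=(\tr k)k+1$ forces $\tr k=0$ and $\varepsilon=1$.
Then $k$, like $c$, has eigenvalues $1$ and $-1$, and $k=hch^{-1}$ for some $h\in\GL_2(31)$.
The centralizer of $c$ in $\GL_2(31)$ contains matrices of every non-zero determinant,
so we can take $h\in\Sigma$.
Our involution is then $hsh^{-1}$.
\end{proof}

\subsection{Normal subgroups of odd order}

\begin{proposition}\label{prop:odd}
Every normal subgroup $A$ of $\OG(L)$ of odd order is trivial.
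\end{proposition}

\begin{proof}
By Proposition~\ref{prop:centralizer}, the centralizer of $t$ in $A$ is $A\cap\Gamma$.
This is a normal subgroup of $\Gamma$ of odd order, and hence is trivial.
So the map $g\mapsto g^{-1}tgt$ from $A$ to $A$ is injective, and hence surjective.
Conjugation by $t$ inverts every element of its image.
Thus $t$ inverts every element of $A$, and $A$ is abelian.

Suppose that a prime $p$ divides $|A|$.
Then $E:=\{g\in A\mid g^p=1\}$ is a non-trivial elementary abelian normal subgroup of $\OG(L)$.
The space $U:=V\oplus V$ is the orthogonal sum of its isotypic components as a $\Q E$-module.
These components are indexed by their kernels, which are subgroups of $E$ of index $1$ or $p$.
They are permuted by $\Sigma$, and each of them is preserved by $t$.
We choose a non-zero component $U_1$ whose kernel $E_1$ has index $p$,
and an element $g\in E\setminus E_1$.
The eigenvalues of $g$ on $U_1$ are primitive $p$th roots of unity, so $\dim U_1\ge p-1$.

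Let $\Sigma_1\subset\Sigma$ be the stabilizer of $U_1$; it contains $-1$.
We claim that $\Sigma_1$ acts trivially on $E/E_1\cong\Z/p\Z$.
If $\Sigma_1=\Sigma$, this holds because $\Sigma$ is perfect.
Otherwise $[\Sigma:\Sigma_1]\ge32$ by Section~\ref{subsec:groups}.
Since $[\Sigma:\Sigma_1]\dim U_1\le64$, the index is $32$ and $p=3$.
Then $\Sigma_1/\{\pm1\}$ has odd order $465$, and the claim again follows.

By the claim, $g$ commutes with $\Sigma_1$ on $U_1$.
We can therefore define an endomorphism $J$ of $U$
to be $h(g-g^{-1})h^{-1}$ on $hU_1$ for each $h\in\Sigma$,
and $0$ on all other components.
Then $J$ is skew-symmetric, commutes with $\Sigma$, and satisfies $tJ=-Jt$.
By Lemma~\ref{lem:commutant}, there exist $a,b\in\Q$ such that
$$
J(X,Y)=\bigl(-(a-bW)Y,\;(a+bW)X\bigr).
$$
Hence $J^2$ is the scalar $-(a^2+31b^2)$.
On $U_1$, the map $J^2$ has an eigenvalue $(\zeta-\zeta^{-1})^2$,
where $\zeta$ is a primitive $p$th root of unity.
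This number is rational only for $p=3$, and then it equals $-3$.
So the equation
$$
\alpha^2+31\beta^2=3\delta^2
$$
has a solution in integers without a common factor.
Reducing modulo $3$, we see that $3$ divides $\alpha$ and $\beta$.
Then $3$ divides $\delta$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ be the image of $t$ in $G:=\OG(L)/\{\pm1\}$.
By Proposition~\ref{prop:centralizer}, the centralizer of $z$ is $N/\{\pm1\}$.
By Proposition~\ref{prop:isolated}, it contains no conjugate of $z$ other than $z$.
The preimage in $\OG(L)$ of a normal subgroup of $G$ of odd order splits as $\{\pm1\}\times A$,
where $A$ is its set of elements of odd order.
This $A$ is normal in $\OG(L)$, and so is trivial by Proposition~\ref{prop:odd}.
By Theorem~\ref{thm:Zstar}, the element $z$ is central in $G$, that is, $\OG(L)=N$.
Together with Section~\ref{sec:64}, this proves the theorem.
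\end{proof}

\section{Two other constructions of $L$}\label{sec:other}

We recall the lattice $L_{\QQQ}$ of~\cite{Shi}.
Let $R$ be the lattice with Gram matrix
$\left[\begin{smallmatrix}6&1\\1&6\end{smallmatrix}\right]$, and $R^\vee$ its dual.
The group $R^\vee/R$ is cyclic of order $35$, and $\OG(R)$ acts on it through $\{\pm1,\pm6\}$.
Then $L_{\QQQ}$ is the preimage in $R^\vee\otimes\Lambda$ of the code
$\QQQ\subset(R^\vee/R)\otimes\Lambda\cong\Lambda/35\Lambda$ generated by the words
$$
v_\mu:=2e_\infty+e_\mu+\sum_{\nu\in\F_{31}\setminus\{\mu\}}\bigl(5+2\chi(\mu-\nu)\bigr)e_\nu
\qquad(\mu\in\F_{31}).
$$

\begin{proposition}
The lattices $L$ and $L_{\QQQ}$ are isomorphic.
\end{proposition}

\begin{proof}
We have $\varphi(W+5)=\psi(W+3)=W-2$.
Hence the vectors
$$
f_i:=((W+5)e_i,(W+3)e_i)\quad\text{and}\quad tf_i\qquad(i\in\Omega)
$$
belong to $L$.
They satisfy $\intf{f_i,f_j}=6\delta_{ij}$ and $\intf{f_i,tf_j}=\delta_{ij}$, so they span a sublattice
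$$
R\otimes\Lambda=\{((W+5)u,(W+3)u')\mid u,u'\in\Lambda,\;u\equiv u'\bmod2\}.
$$
For $(X,Y)\in L$, the vector $((W-2)X,(W-2)Y)=((W+5)\varphi X,(W+3)\psi Y)$ lies in this sublattice.
So $W$ acts as $2$ on the code $\CCC:=L/(R\otimes\Lambda)\subset\Lambda/35\Lambda$,
and therefore $\CCC\subset(W+2)\Lambda/35\Lambda$.
Both groups have order $35^{16}$, so they are equal.

The words $v'_\mu:=(W+2)(5e_\infty-2e_\mu)$ have sum
$(155-2W)(W+2)e_\infty\equiv151(W+2)e_\infty$ modulo $35$.
Since $151$ is prime to $35$, they generate $\CCC$.
Finally, $v'_\mu$ is obtained from $v_\mu$ by multiplying the coordinate at $\infty$ by $6$,
and this operation is induced by an isometry of one copy of $R$.
\end{proof}

\begin{remark}
For $u,u'\in\Lambda$, the vector $r(u,u'):=(4u+Hu',\,4u'-H^Tu)$ has norm $3(u\cdot u+u'\cdot u')$.
We have $r(e_i,e_i)=f_i\in L$, and $r(0,u')\in L$ for every root $u'$ by~\eqref{eq:six}.
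These vectors span a copy of the root lattice $D_{64}$ with its form multiplied by $3$.
It follows that $L$ is one of the two even neighbors of the lattice obtained by Construction~A
from a self-dual ternary code.
Since the index of $L$ in $\Lambda\oplus\Lambda$ is prime to $3$,
this code is the kernel of $r$ modulo $3$, namely $\{(-Hu',u')\mid u'\in\F_3^{32}\}$.
Thus $L_{\QQQ}$ also arises from the ternary code construction
studied by Harada, Kitazume and Ozeki~\cite{HKO}.
We have not compared it with their particular examples.
\end{remark}

\end{document}
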